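\documentclass[prl,aps,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\begin{document}

\title{Exact Laws for Atomic Scale Rolling of Carbon Nanotubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations show that a rigid carbon nanotube on graphite rolls more easily
than it slides. We determine analytically how much more easily, for the
Lennard-Jones model. In registry the sliding barrier grows as the square root
of the radius $R$, while the rolling barrier falls as $\exp(-N\sqrt{2h/R})$,
where $h$ is the gap and $N$ the number of hexagons in the unit cell of the
tube. We derive this exponent and its prefactor for all chiralities as
$R\to\infty$, and an explicit bound for every finite $R$. Registry is not
needed for easy rolling: for any orientation and lattice mismatch there is a
rolling motion with vanishing slip and a corrugation below
$\exp(-cR^{1/6})$. The alternation of sliding and spinning in a pushed tube
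conserves its rolling velocity to exponential accuracy.
\end{abstract}
\maketitle

Rolling is an ancient way of reducing friction, but little is known about how
small its resistance can be when both bodies are perfect crystals. A carbon
nanotube on graphite is a natural system in which to ask. Falvo {\it et al.}
rolled and slid such tubes with an atomic force microscope \cite{falvo99}.
Buldum and Lu simulated rigid tubes with a Lennard-Jones potential \cite{bl}.
They found orientational locking, a sliding force proportional to the square
root of the radius $R$, a much lower barrier for rolling, and an alternation
of sliding and spinning after a push. Later calculations indicated that perfect
cylinders prefer to roll in any orientation, and traced the large measured
forces to facets \cite{falvo00}. Kolmogorov {\it et al.} showed that the slight
mismatch between tube and substrate favors incommensurate orientations
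\cite{kol04}. Oz {\it et al.} reproduced the energy landscapes with a
geometrical registry index \cite{oz}, and Mandelli and Guerra simulated tubes
that flatten and facet \cite{mg}. Where these studies give a rolling barrier, it
is computed case by case, as it is for rolling molecules \cite{braun}. To our
knowledge no law for its dependence on radius and chirality has been
established.

Here we derive such laws for the model of Ref.~\cite{bl}. We show that:
(i) For any orientation and lattice mismatch, a tube can roll with a fractional
slip $O(R^{-1/6})$ over a corrugation smaller than $\exp(-cR^{1/6})$.
(ii) In registry the rolling corrugation has an explicit bound that is
exponentially small in the number $N$ of hexagons per unit cell.
(iii) The lowest barrier for moving a registered tube is
$\exp[-(1+o(1))N\sqrt{2h/R}]$, where $h$ is the gap. We also obtain its
prefactor. The exponent ranges from $R^{1/2}$ to $R^{3/2}$, according to the
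arithmetic of the chiral indices.
(iv) The large force seen in slide-spin motion drops out of the equation for
the rolling velocity.

The tube is a rigid, infinitely long single wall, and the direction of its
axis is held fixed. Tube energies are per unit length, and $c$ denotes a positive
constant that may change from line to line. The substrate consists of
honeycomb layers at $z=0,-d,-2d,\dots$ in Bernal stacking. Their Bravais
lattice $\Lambda$ has lattice constant $a$, cell area $\Omega$ and reciprocal
lattice $\Lambda^*$. Tube and substrate atoms interact through
$Br^{-12}-Ar^{-6}$. Following Steele \cite{steele}, we expand the energy of
one atom as
$V(\bm\rho,z)=\sum_{\bm G\in\Lambda^*}V_{\bm G}(z)e^{i\bm G\cdot\bm\rho}$.
A sublattice at depth $kd$ adds to $V_{\bm G}$ a phase factor times
$(BI_5-AI_2)/\Omega$, evaluated at $z+kd$, where
\begin{align}
I_\nu(G,z)&=\int\frac{e^{-i\bm G\cdot\bm\rho}\,d^2\rho}{(\rho^2+z^2)^{\nu+1}}
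=\frac{2\pi}{\nu!}\Big(\frac{G}{2z}\Big)^{\nu}K_\nu(Gz)\nonumber\\
&=c_\nu\int_G^\infty e^{-\kappa z}(\kappa^2-G^2)^{\nu-1/2}d\kappa
\label{I}
\end{align}
and $c_\nu>0$. Let $U_G(\mu)$ be $V_{\bm G}(\mu)$ with all phase factors
replaced by $1$ and $-A$ by $A$. By Poisson summation,
$U(\mu)\equiv\sum_{\bm G}U_G(\mu)$ is the convergent sum
\begin{equation}
U(\mu)=2\sum_{k\ge0}\sum_{\bm\rho\in\Lambda}
\Big(\frac{B}{r^{12}}+\frac{A}{r^{6}}\Big),\quad r^2=\rho^2+(\mu+kd)^2 .
\label{U}
\end{equation}
The last form of Eq.~(\ref{I}) shows that, for complex $z$ with
${\rm Re}\,z\ge\mu>0$,
\begin{equation}
|V_{\bm G}(z)|\le U_G(\mu)\,e^{-G({\rm Re}\,z-\mu)} .
\label{VG}
\end{equation}
Hence $V$ is analytic, and $|V|\le U(\mu)$, at all complex positions with
${\rm Re}\,z-|{\rm Im}\,\bm\rho|\ge\mu$.

Let the axis lie along $y$. The tube is translated by $(X,Y)$, spun by an angle
$\phi$, and its lowest line is at height $h$. An atom with coordinates
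$(s,y)$ on the unrolled wall sits at $(X+R\sin\theta,\,Y+y,\,\zeta)$, where
$\theta=s/R-\phi$. Its first coordinate equals $X-R\phi+s+\xi$, with
\begin{equation}
\xi=-R(\theta-\sin\theta),\qquad \zeta=h+R(1-\cos\theta).
\label{cyc}
\end{equation}
This is a cycloid. For complex $\theta=\theta'+i\theta''$,
\begin{align}
{\rm Re}\,\zeta\mp{\rm Im}\,\xi={}&h-R(e^{\pm\theta''}-1\mp\theta'')\nonumber\\
&+Re^{\pm\theta''}(1-\cos\theta').
\label{id}
\end{align}
Throughout the strip $|\theta''|\le\beta$ we therefore have
\begin{equation}
{\rm Re}\,\zeta-|{\rm Im}\,\xi|\ge\mu(\beta)\equiv h-R(e^\beta-1-\beta).
\label{mu}
\end{equation}
Equations (\ref{VG}) and (\ref{mu}) are the basis of all our bounds.

We begin with an arbitrary orientation. Let the unrolled wall have any lattice
$\Lambda'$ that contains the circumference $(2\pi R,0)$, with cell area
$\Omega'$ and two atoms at $\bm\tau_1,\bm\tau_2$ in each cell. No relation
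between $\Lambda'$ and $\Lambda$ is assumed. Write
$V_{\bm G}(\zeta)e^{iG_xR\sin\theta}=\sum_lC_{\bm Gl}e^{il\theta}$. The mean of
$e^{i(ls/R+G_yy)}$ over the lattice points of a long tube is $1$ if
$\bm g=(l/R,G_y)$ belongs to $\Lambda'^*$, and $0$ otherwise. The energy is thus
\begin{equation}
E=\frac{2\pi R}{\Omega'}\sum_{g_y=G_y}S_{\bm g}\,C_{\bm Gl}\,
e^{i(G_xX+G_yY-g_xR\phi)},
\label{gen}
\end{equation}
summed over $\bm G\in\Lambda^*$ and $\bm g\in\Lambda'^*$, with $l=g_xR$ and
$S_{\bm g}=\sum_be^{i\bm g\cdot\bm\tau_b}$. Only the axial components must
match, in line with the one-dimensional registry of Ref.~\cite{kol04}. Similar
selection rules govern the friction between coaxial walls \cite{kc,dam}. Terms
with $\bm G\ne0$ occur only for a countable set of orientations, which explains
the flat background between the locking angles of Ref.~\cite{bl}.

The amplitude $C_{\bm Gl}$ is the mean over $\theta$ of the periodic function
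$V_{\bm G}(\zeta)e^{iG_x\xi}e^{-i(l-G_xR)\theta}$. Fix $\beta_1$ by
$\mu(\beta_1)=h/2$, so that $\beta_1\simeq\sqrt{h/R}$ for large $R$. Shifting the
contour by $\pm i\beta_1$ and using Eq.~(\ref{VG}) with $\mu=h/4$ gives
\begin{equation}
|C_{\bm Gl}|\le U_G(h/4)\,e^{-Gh/4-\beta_1|l-G_xR|}.
\label{C}
\end{equation}
As in averaging theory \cite{nek}, we separate a few large harmonics from an
exponentially small tail. Let $\Omega^*$ be the cell area of $\Lambda^*$ and $g_0$
the length of the shortest nonzero vector of $\Lambda'^*$. Put
\begin{equation}
\lambda=\Big(\frac{g_0\Omega^*h^2\beta_1R}{49}\Big)^{1/3},\quad
K=\frac{4\lambda}{h},\quad K'=\frac{\lambda}{\beta_1R}.
\end{equation}
Then $\lambda$ is of order $R^{1/6}$, and $3K^2K'/\Omega^*<g_0$. Call a term of
Eq.~(\ref{gen}) strong if $G\le K$ and $|g_x-G_x|\le K'$.

For large $R$ there is a single vector $\bm\epsilon$ such that
$g_x-G_x=\bm\epsilon\cdot\bm G$ for all strong terms. To see this, take any three
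of them. The integers $j_1=(\bm G_2\times\bm G_3)/\Omega^*$, and cyclically,
satisfy $\sum_ij_i\bm G_i=0$ and $|j_i|\le K^2/\Omega^*$. Therefore
$\sum_ij_i\bm g_i=\sum_ij_i(\bm g_i-\bm G_i)$ is a vector of $\Lambda'^*$ shorter
than $g_0$, and it must vanish. If two strong terms have independent $\bm G_1$
and $\bm G_2$, we define $\bm\epsilon$ by these two. Since $j_3\neq0$, the relation
then holds for every third term, and Cramer's rule gives
$|\bm\epsilon|\le2KK'/\Omega^*=O(R^{-1/6})$. If all strong $\bm G$ lie on a line,
the same argument applies to relations between two vectors. Their coefficients
are $O(K)$, and $KK'\to0$. If only $\bm G=0$ occurs, then $\bm g=0$ and we take
$\bm\epsilon=0$.

Now move the tube from any starting point at fixed $h$, with
$(dX,dY)=(\hat{\bm x}+\bm\epsilon)R\,d\phi$. The phase of every strong term stays
constant. Summing Eq.~(\ref{C}) over the other terms, first over $l$ and then
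over $\bm G$, we obtain
\begin{equation}
\max E-\min E\le\frac{16\pi R\,U(h/4)}{\Omega'(1-e^{-\beta_1})}\,e^{-\lambda}
\label{univ}
\end{equation}
along the whole motion. This proves (i), with constants independent of
chirality and orientation. No choice of lattice can make a large rigid cylinder
hard to roll. The constants in Eq.~(\ref{univ}) are crude, and we do not know
whether the power $1/6$ is optimal.

We turn to sliding and rolling in registry, $\Lambda'=\Lambda$, where much more
can be said. An $(n,m)$ tube has an axial period $T$ containing
\begin{equation}
N=\frac{2(n^2+nm+m^2)}{d_R}=\frac{2\pi RT}{\Omega}
=\frac{8\pi^2R^2}{a^2d_R}
\label{N}
\end{equation}
hexagons, where $d_R=\gcd(2n+m,n+2m)$ \cite{saito}. The $x$ components of $\Lambda$
are the multiples of $\Omega/T=2\pi R/N$. Points with the same $x$ differ by a
multiple of the axial period. Within one period, the $N$ atoms of each
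sublattice therefore occupy $N$ equally spaced angles. We take
$\bm\tau_1=0$ and $\bm\tau_2=\bm\tau$, a bond vector, and place the top layer of
the substrate on $\Lambda$ and $\Lambda-\bm\tau$. Introduce the slip
$\bm u=(X-R\phi,Y)$ and write $q=(\bm u,h)$. Perfect rolling changes $\phi$ at
fixed $q$, and $\bm u=0$ is Bernal stacking.

Since $V$ has the periodicity of $\Lambda$, every atom of sublattice $b$ has the
energy
\begin{equation}
f_b(\theta)=V\big(\bm\tau_b+\bm u+\xi(\theta)\hat{\bm x},\,\zeta(\theta)\big).
\end{equation}
This is a $2\pi$-periodic function, with Fourier coefficients $\hat f_b(l)$. The sum
over $N$ equally spaced angles removes all harmonics except the multiples of
$N$. Thus $E=W(q)+P(\phi,q)$ exactly, with
\begin{align}
W&=\frac{2\pi R}{\Omega}\sum_b\hat f_b(0),\nonumber\\
P&=\frac{2\pi R}{\Omega}\sum_b\sum_{k\ne0}\hat f_b(kN)\,
e^{ikN(\tau_{bx}/R-\phi)} .
\label{WP}
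\end{align}
The whole rolling corrugation $P$ is the error of the $N$-point trapezoidal
rule, which is exponentially small for analytic functions \cite{tw}. By
Eq.~(\ref{mu}), $|\hat f_b(l)|\le U(\mu(\beta))e^{-|l|\beta}$ for every $\beta>0$
with $\mu(\beta)>0$. Consequently, for every tube and every slip,
\begin{equation}
\max_\phi E-\min_\phi E\le2\max_\phi|P|\le
\frac{16\pi R}{\Omega}\,\frac{U(\mu(\beta))}{e^{N\beta}-1}.
\label{bound}
\end{equation}
This is (ii). The $(20,10)$ tube studied in Refs.~\cite{bl,oz} has $N=140$ and
$R=10.36$~\AA. Take $h\ge3$~\AA\ and $\beta=0.6$, so that $\mu\ge0.698$~\AA. For
$B\le4\times10^4$~eV\,\AA$^{12}$ and $A\le25$~eV\,\AA$^6$, which covers the usual
parameters of carbon, Eq.~(\ref{U}) gives $U<7\times10^6$~eV. The rolling
corrugation of this tube is then below $10^{-27}$~eV/\AA.

We next determine how the barriers depend on the tube. Sliding is governed by
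$W$. With $\theta=t/\sqrt R$ we find
\begin{align}
W(q)&=\sqrt R\,[\,w(q)+O(1/R)\,],\nonumber\\
w(q)&=\frac1\Omega\sum_b\int_{-\infty}^\infty
V(\bm\tau_b+\bm u,\,h+t^2/2)\,dt .
\label{w}
\end{align}
To check the error, note that $\zeta=h+t^2/2+O(t^4/R)$ and
$\zeta\ge h+2t^2/\pi^2$, while $\partial_zV=O(z^{-4})$. The shift
$\xi=O(t^3/\sqrt R)$ is odd in $t$. It thus contributes only in second order,
multiplied by a lateral derivative of $V$ that decays exponentially in $z$. The
range $|t|>\pi\sqrt R$ contributes $O(R^{-5/2})$. The same estimates hold for
derivatives with respect to $q$.

Equation (\ref{w}) is a Derjaguin formula \cite{der}, and it contains the
$\sqrt R$ scaling of Ref.~\cite{bl}. As a check, keep only the top layer and the
shortest $\bm G_j$, at fixed height. The corrugation is then proportional to
$\sum_{j=1}^3\cos[\bm G_j\cdot(\bm u+\bm\tau)]$. Its largest slope along $x$
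through $\bm u=0$ is $G\max_t(\sin t+\sin2t)=1.760\,G$ for an armchair tube and
$\sqrt3\,G/2$ for a zigzag tube. The ratio $2.03$ matches the forces of 87 and
43~nN estimated in Ref.~\cite{bl}.

For (iii) we assume that the potential favors Bernal stacking, in the sense that
$w$ has a nondegenerate minimum at some $q_0=(0,h_0)$. This is a condition on $A$
and $B$, independent of the tube, and it is the stacking found in
Ref.~\cite{falvo00}. Then $W$ has a minimum at $q_R=q_0+O(1/R)$. Leaving a small
fixed ball around $q_0$, as sliding requires, costs at least $c\sqrt R$.

Let $\Delta$ be the least energy that allows the tube to travel arbitrarily far
from its equilibrium, by any combination of translating, spinning and
lifting. Put $\gamma=N/R$, and from now on let $h$ be the height at $q_R$. Our
main result is that, as $R\to\infty$ and uniformly in the chirality,
\begin{equation}
\Delta=[1+o(1)]\,\frac{\pi B\gamma^{11}}{1800\,\Omega}
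\Big(\frac{R}{2h}\Big)^{6}J_6\Big(\frac{2\gamma h}{3}\Big)\,e^{-N\alpha}.
\label{main}
\end{equation}
Here $J_p(x)=\int_0^1e^{-xt}[t(1-t)]^{p-1}dt$, and
\begin{equation}
\alpha=\sqrt{2h/R}-\frac{h}{3R}+O(R^{-3/2})
\label{alpha}
\end{equation}
is the imaginary part of the complex rolling angle $\theta_1$, defined below, at
which a tube atom collides with the substrate atom beneath it. The mechanism
resembles that of the Peierls barrier of a dislocation \cite{peierls}.

To derive Eq.~(\ref{main}) we first reduce $\Delta$ to one harmonic. Put
$\alpha_0=\sqrt{2h/R}$. Since $T\ge a$, we have $\gamma\ge4\pi/(\sqrt3a)$, so
$N\alpha_0\to\infty$ for all tubes. Choose $\beta=3\alpha_0/4$. Then
$\mu(\beta)\ge h_0/4$ in a small ball around $q_0$. By Eq.~(\ref{bound}) and Cauchy's
estimates, $P$ and its first two $q$ derivatives are $O(Re^{-N\beta})$ there.
The Hessian of $E$ with respect to $q$ is thus at least $c\sqrt R$, and the
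minimum of $E$ over the ball is
\begin{equation}
E_{\min}(\phi)=W(q_R)+P(\phi,q_R)+O(R^{3/2}e^{-2N\beta}).
\end{equation}
A long path either leaves the ball, at a cost of at least $c\sqrt R$, or sweeps a
full period of $\phi$ inside it. The best path follows the minimizer, so
$\Delta=\max E_{\min}-\min E_{\min}$. The terms with $|k|\ge2$ in Eq.~(\ref{WP})
fit within the same error. Hence, with all coefficients taken at $q_R$,
\begin{align}
\Delta={}&\frac{8\pi R}{\Omega}
\big|\hat f_1(N)+e^{i\gamma\tau_x}\hat f_2(N)\big|\nonumber\\
&+O(R^{3/2}e^{-3N\alpha_0/2}).
\label{one}
\end{align}

We now locate the singularities of $f_b=\sum_i(BD_i^{-6}-AD_i^{-3})$, where
$D_i(\theta)$ is the squared distance to substrate atom $i$. Let this atom lie at
depth $z_i$ and at lateral distance $\rho_i$ from $\bm\tau_b$. For
$\theta=\alpha_0\omega$ with bounded $\omega$,
\begin{equation}
D_i=\rho_i^2+[\,z_i+h(1+\omega^2)\,]^2+o(1).
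\label{lim}
\end{equation}
Distant atoms give a uniformly convergent and bounded sum, because $\xi$ and
$\zeta$ stay bounded. The zeros of the limit in Eq.~(\ref{lim}) satisfy
\begin{equation}
({\rm Im}\,\omega)^2=\frac{h+z_i+\sqrt{(h+z_i)^2+\rho_i^2}}{2h}.
\end{equation}
Exactly one pair has $\rho_i=z_i=0$, and it belongs to $b=1$. It gives a double
zero at $\omega=i$. All other pairs have $\rho_i\ge a/\sqrt3$ or $z_i\ge d$. Their
zeros have $|{\rm Im}\,\omega|\ge1+2\eta$ for some fixed $\eta$ with
$0<\eta\le1/10$.

We evaluate $\hat f_b(-N)$, the complex conjugate of $\hat f_b(N)$, by moving the
contour to $\theta''=(1+\eta)\alpha_0$. For $\alpha_0\le|\theta'|\le\pi$ the right side
of Eq.~(\ref{id}) is at least $h[2-(1+\eta)^2]-o(1)>h/2$ during the move, so $f_b$
is analytic and bounded. For $|\theta'|\le\alpha_0$, Eq.~(\ref{lim}) and Hurwitz's
theorem show that $f_b$ is bounded on the new contour. They also show that the
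only poles crossed are two zeros $\theta_1,\theta_2$ of
\begin{equation}
D=(u_x+\xi)^2+u_y^2+\zeta^2 .
\end{equation}
Up to $O(e^{-(1+\eta)N\alpha_0})$, therefore, $\hat f_2(-N)$ vanishes and
$\hat f_1(-N)$ is $i$ times the sum of the residues of
$e^{iN\theta}(BD^{-6}-AD^{-3})$ at these zeros.

Write $D=(\theta-\theta_1)(\theta-\theta_2)Q$. By Eq.~(\ref{lim}),
\begin{equation}
Q=\frac{hR}{2}(\omega+i)^2[1+o(1)]
\label{Q}
\end{equation}
uniformly on a fixed disk around $\omega=i$. For $\bm u=0$ we have
$D=(\zeta+i\xi)(\zeta-i\xi)$, and the zeros are $i\alpha_\pm$ with
$e^{\pm\alpha_\pm}-1\mp\alpha_\pm=h/R$. Expansion gives
$\alpha_\pm=\alpha_0\mp h/3R+O(R^{-3/2})$, and hence $|D'|\to4h_0^2/3$ at both zeros.
The actual slip $\bm u=O(1/R)$ changes $D$ near them by
$2u_x\xi+u^2=O(R^{-3/2})$. By Rouch\'e's theorem the zeros move by $O(R^{-3/2})$, so
\begin{equation}
\theta_{1,2}=i\alpha_0\mp\frac{ih}{3R}+O(R^{-3/2}).
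\label{zeros}
\end{equation}
With $\alpha={\rm Im}\,\theta_1$ this proves Eq.~(\ref{alpha}).

It remains to show that the two residues do not cancel. Let
$H=e^{iN\theta}Q^{-p}$, with $p=6$ or $3$, and
$\theta_t=\theta_1+t(\theta_2-\theta_1)$. Combining the two denominators with a
Feynman parameter gives
\begin{equation}
\sum{\rm Res}\,\frac{e^{iN\theta}}{D^{p}}
=\int_0^1\frac{[t(1-t)]^{p-1}}{[(p-1)!]^2}\,H^{(2p-1)}(\theta_t)\,dt .
\label{res}
\end{equation}
By Eq.~(\ref{Q}), each derivative of $Q^{-p}$ costs a factor $O(1/\alpha_0)$, which is
$o(N)$. Uniformly in $t$ we thus have
\begin{equation}
H^{(2p-1)}(\theta_t)=[1+o(1)]\,\frac{(iN)^{2p-1}}{(-2hR)^{p}}\,e^{iN\theta_t}.
\end{equation}
By Eq.~(\ref{zeros}), $e^{iN\theta_t}=e^{iN\theta_1}e^{-xt(1+\sigma)}$, where
$x=2\gamma h/3$ and $\sigma\to0$. Dropping $\sigma$ changes the last factor by
$O(|\sigma|e^{-xt/2})$. Since $J_p(x)$ lies between two constant multiples of
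$(1+x)^{-p}$, this changes the integral by $o(J_p(x))$, even when $x$ is large.
The modulus of Eq.~(\ref{res}) is therefore
\begin{equation}
[1+o(1)]\,\frac{N^{2p-1}J_p(x)}{[(p-1)!]^2(2hR)^p}\,e^{-N\alpha}.
\end{equation}
The term $p=3$ is smaller than the term $p=6$ by a factor $O(N^{-3})$. Inserting
the latter in Eq.~(\ref{one}) gives Eq.~(\ref{main}). That expression exceeds
$cR^6e^{-N\alpha_0}$, so all the errors dropped along the way are negligible. This
completes the derivation.

Taking the logarithm and using Eq.~(\ref{N}), we obtain
\begin{equation}
\ln\Delta\simeq-N\sqrt{\frac{2h_0}{R}}
=-\frac{8\pi^2\sqrt{2h_0}}{a^2d_R}\,R^{3/2}.
\label{log}
\end{equation}
At a fixed chiral angle $\gamma$ is constant, and
$\Delta\propto R^6\exp(-\gamma\sqrt{2h_0R})$. Armchair tubes have the smallest value,
$\gamma=4\pi/(\sqrt3a)$, and are asymptotically the hardest to roll. The exponent
of a zigzag tube is $\sqrt3$ times larger. For coprime $n$ and $m$ we have $d_R\le3$,
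and the exponent grows as $R^{3/2}$. Thus $(n,n)$ and $(n+1,n)$ tubes have nearly
the same sliding force but rolling barriers that obey different laws. Because
$\eta$ is only about $0.01$ for graphite, the prefactor in Eq.~(\ref{main}) may
be approached slowly. Equation (\ref{bound}) needs no such limit.

The same decomposition controls the dynamics of a pushed tube. Let $M$ be its
mass per unit length, so that its moment of inertia is $MR^2$, and let a force
$F$ act on the axis. With $\partial_\phi$ taken at fixed $q$, the equations of
motion are $M\ddot X=F-\partial E/\partial u_x$ and
$MR\ddot\phi=\partial E/\partial u_x-\partial_\phi P/R$. For the rolling velocity
$v=(\dot X+R\dot\phi)/2$ and the slip they become
\begin{align}
2M\dot v&=F-\frac{\partial_\phi P}{R},\label{v}\\
\frac M2\ddot u_x&=\frac F2-\frac{\partial E}{\partial u_x}
+\frac{\partial_\phi P}{2R}.
\end{align}
From Eq.~(\ref{WP}) and the bound on $\hat f_b$,
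\begin{equation}
\Big|\frac{\partial_\phi P}{R}\Big|\le\frac{8\pi N}{\Omega}\,
\frac{U(\mu(\beta))\,e^{N\beta}}{(e^{N\beta}-1)^2},
\end{equation}
where $\mu(\beta)$ is evaluated at the smallest height reached. After the push,
$v$ is therefore constant for exponentially long times, whatever the amplitude
of the slip. This is (iv). Up to terms in $P$, the slip moves as a particle in
the potential $W$. The velocities $\dot X=v+\dot u_x/2$ and $R\dot\phi=v-\dot u_x/2$
then oscillate in antiphase, which is the slide-spin motion of Ref.~\cite{bl}.
The force that drives it is $\partial W/\partial u_x$, as large as the sliding force,
but it is absent from Eq.~(\ref{v}). Dissipation that acts on the slip alone
cancels in the same way. A tube launched at speed $v_0$ without spin thus
rolls at $v_0/2$ once the slip has died out, like a macroscopic hoop.

These results describe ideal tubes. Equations (\ref{WP}) and (\ref{bound}) also
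hold for a finite tube made of a whole number of unit cells. An incomplete
cell adds a corrugation that does not grow with length and is not covered by
our bounds. The two equations hold as well for the substrate energy of a wall
that circulates like a belt around a fixed, flattened, analytic cross section.
One only replaces Eq.~(\ref{cyc}) by that profile and $\mu(\beta)$ by the minimum of
${\rm Re}\,\zeta-|{\rm Im}\,\xi|$ on the strip. We have not treated elastic
relaxation during the motion, or the facets and interwall shear that dominate in
large multiwall tubes \cite{falvo00,mg}. The sharp law (\ref{main}) is specific to
the rigid Lennard-Jones model.

In summary, we have obtained the dependence of the rolling barrier of a rigid
nanotube on its radius and chirality. In registry, sliding costs an energy of
order $\sqrt R$, whereas rolling costs $\exp[-(1+o(1))N\sqrt{2h/R}]$. For any other
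orientation or lattice, a small slip keeps the corrugation below
$\exp(-cR^{1/6})$. The rolling velocity of a registered tube is conserved to
exponential accuracy through slide-spin motion. Within this model, the atomic
lattice of a large perfect cylinder cannot account for a measurable resistance
to rolling.

\begin{thebibliography}{99}
\bibitem{falvo99} M.~R. Falvo, R.~M. Taylor II, A. Helser, V. Chi, F.~P. Brooks,
S. Washburn, and R. Superfine, Nature {\bf 397}, 236 (1999).
\bibitem{bl} A. Buldum and J.~P. Lu, Phys. Rev. Lett. {\bf 83}, 5050 (1999);
arXiv:cond-mat/9906066.
\bibitem{falvo00} M.~R. Falvo, J. Steele, A. Buldum, J.~D. Schall, R.~M. Taylor II,
J.~P. Lu, D.~W. Brenner, and R. Superfine, arXiv:cond-mat/0004076.
\bibitem{kol04} A.~N. Kolmogorov {\it et al.}, Phys. Rev. Lett. {\bf 92}, 085503
(2004).
\bibitem{oz} I. Oz, I. Leven, Y. Itkin, A. Buchwalter, K. Akulov, and O. Hod,
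J. Phys. Chem. C {\bf 120}, 4466 (2016); arXiv:1512.08612.
\bibitem{mg} D. Mandelli and R. Guerra, Nanoscale {\bf 12}, 13046 (2020);
arXiv:2002.02253.
\bibitem{braun} O.~M. Braun and E. Tosatti, arXiv:0809.1015.
\bibitem{steele} W.~A. Steele, Surf. Sci. {\bf 36}, 317 (1973).
\bibitem{kc} A.~N. Kolmogorov and V.~H. Crespi, Phys. Rev. Lett. {\bf 85}, 4727
(2000).
\bibitem{dam} M. Damnjanovi\'c, T. Vukovi\'c, and I. Milo\v{s}evi\'c,
Eur. Phys. J. B {\bf 25}, 131 (2002).
\bibitem{nek} N.~N. Nekhoroshev, Russ. Math. Surv. {\bf 32}(6), 1 (1977).
\bibitem{saito} R. Saito, G. Dresselhaus, and M.~S. Dresselhaus, {\it Physical
Properties of Carbon Nanotubes} (Imperial College Press, London, 1998).
\bibitem{tw} L.~N. Trefethen and J.~A.~C. Weideman, SIAM Rev. {\bf 56}, 385 (2014).
\bibitem{der} B.~V. Derjaguin, Kolloid-Z. {\bf 69}, 155 (1934).
\bibitem{peierls} R. Peierls, Proc. Phys. Soc. {\bf 52}, 34 (1940);
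F.~R.~N. Nabarro, {\it ibid.} {\bf 59}, 256 (1947).
\end{thebibliography}
\end{document}
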